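\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}

\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\CCR}{\mathsf{CC}_{\mathbb R}}
\newcommand{\DCR}{\mathsf{DC}_{\mathbb R}}
\newcommand{\RUnif}{\mathsf{R\text{-}Unif}}

\title[Higher dimensional mad families: a short proof]{A short proof that the
Ramsey property excludes higher dimensional mad families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E15, 03E25, 05D10}
\keywords{Mad families, Ramsey property, Fubini product, iterated Fr\'echet ideals}

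\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schrittesser and T\"ornquist that
Ramsey regularity rules out infinite maximal almost disjoint families modulo
any iterated Fr\'echet ideal. From such a family we define a set which is not
Ramsey. The verification rests on one recursion along $\N$, which is the same
in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the conflict between maximal almost disjoint (``mad'')
families and the Ramsey property. Schrittesser and T\"ornquist \cite{ST} showed
that the conflict persists when the ideal $\Fin$ of finite subsets of $\N$ is
replaced by any of its transfinitely iterated Fubini products. We prove their
theorem in about two pages, directly from the definitions.

\subsection*{(A) Background}
Mathias \cite{Mathias} proved that no infinite mad family is analytic, and asked
whether infinite mad families can exist when all sets have the Ramsey property.
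T\"ornquist \cite{T} showed that there are none in Solovay's model.
Schrittesser and T\"ornquist \cite{PNAS} answered Mathias' question negatively
in $\ZF+\DCR+\RUnif$, where $\DCR$ is dependent choice for reals and $\RUnif$
is a uniformization principle. Recently He, Luo and Zhang \cite{HLZ} removed
$\RUnif$ and weakened $\DCR$ to $\CCR$, countable choice for reals.

\subsection*{(B) Higher dimensional mad families}
Given ideals $\mathcal J_n$ on sets $Y_n$ for $n\in\N$, their \emph{Fubini
product over $\Fin$} consists of those $X\subseteq\bigcup_n\{n\}\times Y_n$
such that $\{y:(n,y)\in X\}\in\mathcal J_n$ for all but finitely many $n$.

\begin{dfn}
$\mathfrak F$ is the class of ideals generated from $\Fin$ by Fubini products
over $\Fin$.
\end{dfn}

\begin{thm}[$\ZF+\CCR$]\label{t.main}
If every subset of $[\N]^\infty$ has the Ramsey property, then no ideal
$\I\in\mathfrak F$ admits an infinite $\I$-mad family.
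\end{thm}

This contains the main theorem of \cite{ST}, where $\DCR$ and $\RUnif$ are
assumed. The proof there first reduces to analytic families, and then uses
conditionally invariant search trees, a branch lemma, pigeonhole principles and
a fusion argument. None of these is needed here.

The closest earlier work is \cite{HLZ}, which obtains the conclusion in
$\ZF+\CCR$ for the ideals $\Fin^\alpha$, $\alpha<\omega_1$, presented by means
of ordinal ladders and rank functions. For $\Fin$, that paper lets each
infinite set code another one, and shows by two constructions that the property
``the coded set lies inside a member of the family'' is not Ramsey. The first
construction moves the coded set into some member $A$. The second interleaves
infinitely many points of $A$ with infinitely many points outside $A$.

Our proof has no second construction. An infinite set $V$ codes a positive set
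$\widetilde V$, and we regard $V$ as a \emph{name} for the member of the family
which contains $\widetilde V$, if there is one. We color a set by asking a
question about the member named by its tail, and we let its two least elements
specify the question. The color can then be changed by replacing these two
elements, while the name stays as it is. All that the higher dimensions require
is the existence of names, and this is a recursion of a few lines in which no
ordinals or ranks appear.

Several ingredients are borrowed. Letting a pair $(l,m)$ select the $m$th piece
of the $l$th member of the family is the idea of the tilde operator of
\cite{PNAS,ST}. The use of non-overlapping pairs, and of containment in a
member of the family, is as in \cite[\S3]{HLZ}. Building a positive set node by
node according to a fixed schedule of type $\omega$ underlies Dobrinen's high
dimensional Ellentuck spaces \cite{D1,D2}. Our comparison with \cite{HLZ} is
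based on its \S\S1--3. We have not seen its later section on $\Fin^\alpha$,
where trees may well be coded similarly, and we claim no priority for the
coding.

\subsection*{(C) Localization to pointclasses}
The same non-Ramsey set yields the local form of the theorem. The terminology
is recalled in \S\ref{s.prelim}.

\begin{thm}[$\ZF$]\label{t.local}
Let $\I\in\mathfrak F$, and let $\Gamma$ be a pointclass satisfying one of the
following.
\begin{enumerate}[\upshape(a)]
\item Every subset of $[\N]^\infty$ which is the projection of a set in
$\Gamma$ has the Ramsey property.
\item $\RUnif^*(\Gamma)$ holds.
\end{enumerate}
Then $\Gamma$ contains no Dedekind infinite $\I$-mad family.
\end{thm}

Case (b) is \cite[Theorem~1.5]{ST}, and case (a) is the kind of localization
considered in \cite{HLZ}.

\subsection*{Organization of the paper}
After fixing notation in \S\ref{s.prelim}, we illustrate the argument for
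$\Fin$ in \S\ref{s.one}. Both theorems are proved in \S\ref{s.general}, which
does not depend on \S\ref{s.one}.

\section{Background material and notation}\label{s.prelim}

We work in $\ZF$. A set is \emph{Dedekind infinite} if $\N$ injects into it.
The only use of $\CCR$ is the standard fact that it makes every infinite set of
reals Dedekind infinite.

\subsection{Almost disjoint families for ideals}
Let $\I$ be an ideal on a countable set $S$. Subsets of $S$ which are not in
$\I$ are called \emph{positive}. An \emph{$\I$-mad family} is a family $\A$ of
positive sets such that the intersection of any two distinct members is in
$\I$, and every positive set has positive intersection with some member. In
particular, a positive set is contained in at most one member of $\A$.

\subsection{Ramsey sets and pointclasses}
We write $[H]^\infty$ for the set of infinite subsets of $H$. The \emph{pairs
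of} $V\in[\N]^\infty$ are $(l_1,m_1),(l_2,m_2),\dots$, where
\[
V=\{l_1<m_1<l_2<m_2<\cdots\}.
\]
An infinite set $H$ is \emph{homogeneous} for $P\subseteq[\N]^\infty$ if
$[H]^\infty$ is contained in $P$ or disjoint from $P$. The set $P$ has the
\emph{Ramsey property} if such an $H$ exists.

The remaining notions are needed only for Theorem~\ref{t.local}. The set $P$ is
\emph{completely Ramsey} if for each finite $a\subseteq\N$ and each infinite
$H$ lying above $a$, some $H'\in[H]^\infty$ is homogeneous for
$\{V:a\cup V\in P\}$. As in \cite{ST}, a \emph{pointclass} is a class of
subsets of Polish spaces which includes the Borel sets and is closed under
continuous preimages, finite unions and finite intersections. The principle
$\RUnif^*(\Gamma)$ says that whenever
$R\subseteq[\N]^\infty\times[\N]^\infty$ is in $\Gamma$ and has no empty
vertical section, there are an infinite $H$ and a map
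$f\colon[H]^\infty\to[\N]^\infty$ whose graph is contained in $R$ and under
which preimages of open sets are completely Ramsey.

\section{The one-dimensional case}\label{s.one}

Let $A_0,A_1,\dots$ be distinct members of a $\Fin$-mad family $\A$. Choose
pairwise distinct numbers $r(l,m)\in A_l$ for $l,m\in\N$, and put
\[
\widetilde V=\{r(l,m):(l,m)\text{ is a pair of }V\}.
\]
Let $P$ consist of the sets $\{l,m\}\cup V$, with $l<m<\min V$, such that some
$A\in\A$ satisfies $\widetilde V\subseteq A$ and $r(l,m)\in A$.

Given an infinite $H$, take $A\in\A$ with $A\cap\widetilde H$ infinite. Then
$r(l,m)\in A$ for some $l<m$ in $H$. Since $A$ is almost disjoint from all but
at most one of the $A_{l'}$, also $r(l',m')\notin A$ for some $l'<m'$ in $H$.
Let $V$ be made up of those pairs of $H$ above $m$ and $m'$ which $r$ sends
into $A$. Then $A$ is the only member of $\A$ containing $\widetilde V$, so
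$\{l,m\}\cup V\in P$ and $\{l',m'\}\cup V\notin P$. Thus no $H$ is homogeneous
for $P$.

\section{The general case}\label{s.general}

Fix $\I\in\mathfrak F$. We repeat the argument above, with ``contains the point
$r(l,m)$'' replaced by ``is large at the node $r(l,m)$''.

\subsection{The ideal}
Let $S$ be the underlying set of $\I$. Its elements are natural numbers or
nested pairs, which we read as finite sequences of natural numbers. Let $U$ be
the tree of all their initial segments. By induction on the generation of
$\mathfrak F$, the tree $U$ is well-founded, $S$ is its set of leaves, and the
root $\emptyset$ is not a leaf. The \emph{children} of a node are its immediate
successors in $U$, ordered by their last entries. Every node counts as
extending itself.

\begin{dfn}
Let $X\subseteq S$. We say that $X$ is \emph{large at} a leaf $s$ if $s\in X$,
and that $X$ is \emph{large at} any other node $s\in U$ if it is large at
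infinitely many children of $s$.
\end{dfn}

Unwinding the definition of the Fubini product, we see that \emph{$X$ is
positive if and only if it is large at the root}. The following are immediate
by induction on $s$, from the leaves towards the root.

\begin{facts}\label{f.large}
Let $X,Y\subseteq S$ and $s\in U$.
\begin{enumerate}
\item\label{f.mono} If $X$ is large at $s$, and every element of $X$ extending
$s$ is in $Y$, then $Y$ is large at $s$.
\item\label{f.ext} If $X$ is large at $s$, then some element of $X$ extends
$s$.
\item\label{f.tree} If $s\in T\subseteq U$, and every element of $T\setminus S$
has infinitely many children in $T$, then $T\cap S$ is large at $s$.
\end{enumerate}
\end{facts}

\subsection{The tilde operator}\label{ss.tilde}
Let $\A$ be a Dedekind infinite $\I$-mad family, and fix distinct
$A_0,A_1,\ldots\in\A$. Each $A_l$ is large at infinitely many children of the
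root. Running through $\N^2$ in order type $\omega$ and always taking the first
suitable child not yet used, we obtain pairwise distinct children $r(l,m)$ of
the root such that $A_l$ is large at $r(l,m)$. Put
\[
Z=\bigcup_{l,m\in\N}\{u\in A_l: u\text{ extends }r(l,m)\}.
\]
Thus $Z$ and $A_l$ have the same elements extending $r(l,m)$. Hence $Z$ is
large at every $r(l,m)$, and so at the root. For a node $s$ at which $Z$ is
large and $l,m\in\N$, let
\[
s*(l,m)=
\begin{cases}
r(l,m)&\text{if $s$ is the root,}\\
s&\text{if $s$ is a leaf,}\\
\text{the $m$th child of $s$ at which $Z$ is large}&\text{otherwise,}
\end{cases}
\]
where counting starts at $0$. In each case $Z$ is again large at $s*(l,m)$.

For $i\geq1$ let $p(i)$ be the exponent of $2$ in $i$. All that matters is that
$p(i)<i$ and that $p$ takes every value in $\N$ infinitely often.

\begin{dfn}
For $V\in[\N]^\infty$ with pairs $q_1,q_2,\dots$, define
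\[
t^V_0=\emptyset,\qquad t^V_i=t^V_{p(i)}*q_i\quad(i\geq1),\qquad
\widetilde V=S\cap\{t^V_i:i\in\N\}.
\]
\end{dfn}

In words, the $i$th pair of $V$ attaches a child to the node produced at step
$p(i)$, unless that node is a leaf.

\begin{lem}\label{l.tilde}
Let $H\in[\N]^\infty$ and $X\subseteq\widetilde H$.
\begin{enumerate}[\upshape(1),ref=\arabic*]
\item\label{l.pos} $\widetilde H$ is a positive subset of $Z$.
\item\label{l.step} If $X$ is large at $s$, then $X$ is large at $s*q$ for
infinitely many pairs $q$ of $H$.
\item\label{l.name} If $X$ is positive and $k\in\N$, there is $V\in[H]^\infty$
with $\min V>k$ and $\widetilde V\subseteq X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q_1,q_2,\dots$ be the pairs of $H$, and write $t_i$ for $t^H_i$.

(1) As $Z$ is large at every $t_i$, we have $\widetilde H\subseteq Z$. If $t_j$
is not a leaf, then the infinitely many $i$ with $p(i)=j$ give distinct
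children $t_i$ of $t_j$, because the pairs of $H$ have distinct second entries.
By Fact~\ref{f.large}(\ref{f.tree}), $\widetilde H$ is large at the root.

(2) Since $X\subseteq Z$, the nodes $s*q$ are defined. If $s$ is a leaf the
claim is trivial. Otherwise, let $s'$ be any of the infinitely many children of
$s$ at which $X$ is large. By Fact~\ref{f.large}(\ref{f.ext}), some $t_i$
extends $s'$. For the least such $i$ we have $t_i=s'$ and $t_{p(i)}=s$, since
$t_{p(i)}$ does not extend $s'$ and $t_i$ is longer by at most one entry. So
$s'=s*q_i$, and distinct children $s'$ give distinct pairs $q_i$.

(3) We select the pairs of $V$ from the pairs of $H$, one at a time, so that
$X$ is large at every $t^V_i$. For $t^V_0=\emptyset$ this holds by assumption.
At step $i\geq1$ the node $s=t^V_{p(i)}$ is already determined, and $X$ is
large at $s$. By (2), there is a first pair $q$ of $H$ which lies above $k$ and
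above all pairs selected so far, and for which $X$ is large at $s*q$. Take $q$
as the $i$th pair of $V$. In the end $X$ is large at every leaf in
$\widetilde V$, which means that $\widetilde V\subseteq X$.
\end{proof}

\subsection{Proof of the main theorem}
For $A\subseteq S$ and $W=\{l,m\}\cup V\in[\N]^\infty$ with $l<m<\min V$,
define
\[
Q(W,A)\iff \widetilde V\subseteq A\ \text{ and }\ A\cap Z\text{ is large at }r(l,m).
\]

\begin{thm}[$\ZF$]\label{t.P}
No infinite set is homogeneous for
\[
P=\{W\in[\N]^\infty:(\exists A\in\A)\ Q(W,A)\}.
\]
\end{thm}

\begin{proof}
Let $H\in[\N]^\infty$. By maximality there is $A\in\A$ such that
$X=A\cap\widetilde H$ is positive. Lemma~\ref{l.tilde}(\ref{l.step}), applied
at the root, gives $l<m$ in $H$ such that $X$ is large at $r(l,m)$. Since
$X\subseteq A\cap Z$,
\[
A\cap Z\text{ is large at }r(l,m).
\]
Next take $l'\in H$ with $A_{l'}\neq A$. Then $A\cap A_{l'}$ is in $\I$, so it
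is large at only finitely many children of the root. Choose $m'>l'$ in $H$ such
that $r(l',m')$ is not one of them. Every element of $Z$ extending $r(l',m')$
is in $A_{l'}$, so by Fact~\ref{f.large}(\ref{f.mono}),
\[
A\cap Z\text{ is not large at }r(l',m').
\]
By Lemma~\ref{l.tilde}(\ref{l.name}) there is $V\in[H]^\infty$ with
$\min V>m,m'$ and $\widetilde V\subseteq A$. As $\widetilde V$ is positive, no
other member of $\A$ contains it. Therefore $\{l,m\}\cup V\in P$ and
$\{l',m'\}\cup V\notin P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By $\CCR$, an infinite $\I$-mad family is Dedekind infinite. Theorem~\ref{t.P}
then gives a set without the Ramsey property.
\end{proof}

\subsection{Corollaries}
The local results only require us to look at the definition of $P$.

\begin{proof}[Proof of Theorem~\ref{t.local}]
Suppose that the family $\A$ of \S\ref{ss.tilde} is in $\Gamma$. By induction
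on $s$, the set of all $X\subseteq S$ which are large at $s$ is Borel. The map
$V\mapsto\widetilde V$ is Borel, because $t^V_i$ depends only on the first $i$
pairs of $V$. So $Q$ is Borel, and $P$ is the projection of the set
$Q\cap([\N]^\infty\times\A)\in\Gamma$. In case (a) this contradicts
Theorem~\ref{t.P}.

In case (b), fix a continuous surjection $y\mapsto(B_y,e_y)$ from $[\N]^\infty$
onto $\mathcal P(S)\times\{0,1\}$; for instance, read off the parities of the
successive elements of $y$. For $W=\{l,m\}\cup V$ with $l<m<\min V$, let
$R(W,y)$ say that
\[
B_y\in\A,\qquad B_y\cap\widetilde V\notin\I,\qquad\text{and}\qquad
\big(e_y=1\iff Q(W,B_y)\big).
\]
Then $R\in\Gamma$, and by maximality $R$ has no empty vertical section. Let
$f\colon[H]^\infty\to[\N]^\infty$ be given by $\RUnif^*(\Gamma)$. If $A\in\A$
witnesses that $W\in[H]^\infty$ is in $P$, then $B_{f(W)}\cap A$ contains the
positive set $B_{f(W)}\cap\widetilde V$, and so $B_{f(W)}=A$. It follows that
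\[
P\cap[H]^\infty=f^{-1}\big(\{y:e_y=1\}\big).
\]
This set is completely Ramsey, so some $H'\in[H]^\infty$ is homogeneous for
$P$. This again contradicts Theorem~\ref{t.P}.
\end{proof}

Since Theorems~\ref{t.main} and~\ref{t.local} contain the corresponding
theorems of \cite{ST}, all the consequences drawn there follow. We record three
of them, which go back to \cite{HST}.

\begin{cor}[$\ZF+\DCR$]
Let $\I\in\mathfrak F$. No infinite $\I$-mad family is analytic, and under
Projective Determinacy none is projective. In Solovay's model there is none at
all.
\end{cor}

\begin{proof}
The Ramsey property holds for all analytic sets \cite{Silver}, for all
projective sets under Projective Determinacy \cite{HK}, and for all sets in
Solovay's model \cite{Mathias}. Each of these classes is closed under
projections, so Theorem~\ref{t.local}(a) applies.
\end{proof}

\end{document}
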